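\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence to asymptotic traveling waves]{Convergence to asymptotic traveling waves in a time-fractional bistable reaction-diffusion equation: optimal rate and front position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Keywords.} Caputo derivative, Bistable nonlinearity, Traveling waves, Global stability, Phase drift}
\thanks{{\em 2020 MSC} Primary 35R11, Secondary 35B40, 35C07, 35K57}

\begin{abstract}
Kitamachi and Ishii constructed the asymptotic traveling wave of a bistable reaction-diffusion equation with a Caputo time derivative, and conjectured that it attracts solutions of the Cauchy problem.
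We prove the conjecture for every order $\alpha\in(0,1)$, every imbalanced $C^1$ bistable nonlinearity, and every initial datum $u_0$ in the Fife--McLeod class.
The distance from the solution to the translates of the profile is of exact order $t^{-\alpha}$.
The solution converges to a single wave if and only if $u_0(x)|x|^{-\alpha}$ is integrable ahead of the front.
Otherwise the front runs ahead of the wave by an unbounded amount, whose asymptotic size we determine.
We also show that invading solutions with localized data split into two such waves.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the long-time behavior of solutions to
\begin{equation}\label{eq:problem}
\partial_t^\alpha u=u_{xx}+f(u)\quad(t>0,\ x\in\R),\qquad u(0,x)=u_0(x),
\end{equation}
where $\alpha\in(0,1)$, the datum $u_0:\R\to[0,1]$ is measurable, and
\[
\partial_t^\alpha u(t,x)=\frac1{\Gamma(1-\alpha)}\int_0^t\frac{u_t(s,x)}{(t-s)^\alpha}\,ds
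\]
is the Caputo derivative. We take $f\in C^1(\R)$ to be bistable and imbalanced, in the sense that for some $a\in(0,1)$
\begin{equation}\label{N}\tag{N}
\begin{gathered}
f(0)=f(a)=f(1)=0,\qquad f'(0)<0,\qquad f'(1)<0,\qquad \int_0^1f(u)\,du>0,\\
f<0\text{ on }(0,a),\quad f>0\text{ on }(a,1),\quad f\ge0\text{ on }(-\infty,0),\quad f\le0\text{ on }(1,\infty).
\end{gathered}
\end{equation}

For $\alpha=1$, Fife and McLeod~\cite{FM77} proved that if
\begin{equation}\label{FM}\tag{FM}
\limsup_{x\to-\infty}u_0(x)<a<\liminf_{x\to+\infty}u_0(x),
\end{equation}
then $u$ converges exponentially fast to a single translate of the traveling wave. They also showed that sufficiently large localized data produce two diverging waves. Chen~\cite{Chen97} extended the first result to spatially nonlocal equations by a squeezing method, which was later adapted to delayed reaction terms~\cite{SZ00,WLR07}. Mielke and Reichelt~\cite{MR24} constructed fronts for equations with a memory kernel of finite first moment.

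For $\alpha<1$ the equation is not invariant under time translations, and one looks instead for \emph{asymptotic traveling waves}~\cite{Nec10,Ishii25}. These are pairs $(c,\phi)$ with $c>0$ that solve
\begin{equation}\label{eq:atw}
c^\alpha D_\xi^\alpha\phi=\phi''+f(\phi),\qquad
D_\xi^\alpha\phi(\xi):=\frac1{\Gamma(1-\alpha)}\int_0^\infty\frac{\phi'(\xi-s)}{s^\alpha}\,ds.
\end{equation}
This equation arises formally from $u\simeq\phi(x+ct)$ as $t\to\infty$. Kitamachi and Ishii~\cite{KI26} proved that under \eqref{N} there is such a wave connecting $0$ to $1$, and that it is unique and increasing. They conjectured that it describes the long-time behavior of \eqref{eq:problem} for suitable data, and they also asked for the rate of convergence.

The closest convergence result that we know of is due to Ishii~\cite{Ishii26}, for the time-fractional Amari model with strictly monotone data. There a Heaviside nonlinearity reduces the problem to a Volterra equation for the front position. Convergence is proved in the frame of the front, and for moving fronts a rate $O(t^{-\alpha})$ is obtained only for specially chosen data. For a balanced nonlinearity on a bounded interval, slow motion of layers is proved in~\cite{CFL26}. To our knowledge, even the propagation speed of solutions to \eqref{eq:problem} under \eqref{N} had not been determined.

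We prove the conjecture of~\cite{KI26} under \eqref{N} alone, and under a condition on the solution that is both necessary and sufficient. This condition follows from \eqref{FM}. The result differs from the classical one in two ways. First, the rate of convergence is exactly $t^{-\alpha}$ for every such solution. Second, the Caputo derivative keeps the initial datum present as a source $t^{-\alpha}u_0(x)/\Gamma(1-\alpha)$, which is not integrable in time. This source can push the front an unbounded distance ahead of $\phi(x+ct)$. We determine exactly when it does, and by how much.

Section~\ref{sec:main} contains the statements. In Section~\ref{sec:pre} we rewrite \eqref{eq:problem} as a convolution equation in the plane. Section~\ref{sec:form} shows that the leading edge of the solution comes close to the wave at some large times. Section~\ref{sec:conv} upgrades this to convergence with the optimal rate, and Section~\ref{sec:pos} locates the front. Section~\ref{sec:dis} lists some questions left open.

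\section{Main results}\label{sec:main}

We use one result from~\cite{KI26}.

\begin{theorem}[{\cite[Theorem 2.2]{KI26}}]\label{thm:KI}
Under \eqref{N}, Equation~\eqref{eq:atw} has a solution $(c,\phi)\in(0,\infty)\times C_b^2(\R)$ with $\phi(-\infty)=0$ and $\phi(+\infty)=1$. It is unique up to translation, and $\phi'>0$.
\end{theorem}

We normalize $\phi(0)=a$. Let $u$ be the mild solution of \eqref{eq:problem}. It is global, takes values in $[0,1]$, and is continuous for $t>0$ (see Section~\ref{sec:pre}). Set
\[
u_-(t):=\limsup_{x\to-\infty}u(t,x),\qquad u_+(t):=\liminf_{x\to+\infty}u(t,x),
\]
and, whenever the minimum exists,
\[
X(t):=-\min\{x\in\R: u(t,x)=a\}.
\]

\begin{theorem}\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] $u_-(t)\to0$ and $u_+(t)\to1$ as $t\to\infty$.
\item[(b)] $\inf_{Y\in\R}\|u(t,\cdot)-\phi(\cdot+Y)\|_{L^\infty}\to0$ as $t\to\infty$.
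\item[(c)] $X(t)/t\to c$, and there is $C>0$ such that for all large $t$
\[
C^{-1}t^{-\alpha}\le\inf_{Y\in\R}\|u(t,\cdot)-\phi(\cdot+Y)\|_{L^\infty}\le\|u(t,\cdot)-\phi(\cdot+X(t))\|_{L^\infty}\le Ct^{-\alpha}.
\]
\end{enumerate}
They hold for every $u_0$ satisfying \eqref{FM}.
\end{theorem}

To describe $X(t)$ we need the adjoint equation
\begin{equation}\label{eq:adj}
-\frac{c^\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{\psi'(\xi+s)}{s^\alpha}\,ds=\psi''+f'(\phi)\psi.
\end{equation}
By Lemma~\ref{lem:adj}, it has a positive solution $\psi\in L^1\cap C_b^2$, unique up to a factor. Define
\[
K:=\frac{c^{1-\alpha}\int_\R\psi\,d\xi}{\alpha\int_\R\psi\,D_\xi^\alpha\phi\,d\xi}>0,\qquad
I(t):=\frac1{\Gamma(1-\alpha)}\int_0^t\frac{u_0(-cs)}{s^\alpha}\,ds.
\]
The next theorem needs only the following one-sided hypothesis, which follows from (a) by Lemma~\ref{lem:suff}:
\begin{equation}\label{H}\tag{H}
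u_-(t)\to0\quad\text{and}\quad u(t,\cdot)\to1\text{ locally uniformly}\qquad(t\to\infty).
\end{equation}

\begin{theorem}\label{thm:pos}
Assume \eqref{H}. Then the following hold as $t\to\infty$.
\begin{enumerate}
\item[(i)] If $I(\infty)<\infty$, there is $h_\infty\in\R$ such that
\[
X(t)=ct+h_\infty-(K+o(1))\bigl(I(\infty)-I(t)\bigr)+O(t^{-\alpha}).
\]
\item[(ii)] If $I(\infty)=\infty$, then $X(t)=ct+(K+o(1))I(t)$.
\item[(iii)] If $f'$ is Lipschitz on $[0,1]$, then $X(t)-ct-KI(t)$ is $O(t^{1-2\alpha})$ for $\alpha<1/2$, is $O(\log t)$ for $\alpha=1/2$, and is a constant plus $O(t^{1-2\alpha})$ for $\alpha>1/2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:single}
Assume \eqref{FM}. There is a constant $h$ such that $u(t,x)-\phi(x+ct+h)\to0$ uniformly in $x$ if and only if
\[
\int_{-\infty}^{-1}u_0(x)|x|^{-\alpha}\,dx<\infty.
\]
\end{corollary}

For example, if $u_0(-\infty)=\ell\in(0,a)$, then $X(t)-ct\sim K\ell t^{1-\alpha}/\Gamma(2-\alpha)$. If $u_0(x)\sim|x|^{\alpha-1}$ at $-\infty$, then $X(t)-ct\sim Kc^{\alpha-1}\log t/\Gamma(1-\alpha)$. Thus the conclusion of the Fife--McLeod theorem fails for such data, even without a rate.

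Our last theorem treats localized data. Let $\widetilde X(t):=\max\{x:u(t,x)=a\}$.

\begin{theorem}\label{thm:pair}
Suppose that $\limsup_{|x|\to\infty}u_0(x)<a$ and that $u(t,\cdot)\to1$ locally uniformly. The latter holds if $u_0\ge\ell>a$ on an interval that is long enough in terms of $\ell$. Then
\[
\sup_{x\in\R}\bigl|u(t,x)-\phi(X(t)+x)-\phi(\widetilde X(t)-x)+1\bigr|=O(t^{-\alpha}).
\]
Theorem~\ref{thm:pos} applies to $X$, and to $\widetilde X$ with $u_0(x)$ replaced by $u_0(-x)$.
\end{theorem}

The main difficulty is that an error in the past decays only like $t^{-\alpha}$. Barriers with an error that is uniform in $x$ therefore separate like $t^{1-\alpha}$. We use the fact that the memory acts at fixed $x$, while the front moves into new territory. We measure the entire past with a weight that is exponential in $x$ and does not depend on $t$. The motion of the front then makes this norm contract.

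Several ingredients are classical. Space-time convolution equations were used by Diekmann~\cite{Diek78}, and exponential weights by Sattinger~\cite{Sat76}. Our barriers are of the type introduced in~\cite{FM77}, and the iteration is in the spirit of~\cite{Chen97}. The touching arguments for limits of translates follow the sliding method~\cite{BN91,BH07}.

\section{Preliminaries}\label{sec:pre}

Constants $C$ may depend on $\alpha$, $f$ and $u_0$. Convolutions of functions of $(t,x)$ are taken in $\R^2$. In integrals such as $\iint J\cdots$, the kernel is evaluated at $(s,y)$ and the measure is $ds\,dy$.

\subsection{The integral equation}

Let $k(t):=t^{-\alpha}/\Gamma(1-\alpha)$ for $t>0$, and $k(t):=0$ for $t\le0$. Let $g_r(x):=(4\pi r)^{-1/2}e^{-x^2/4r}$, and let $p_r$ be the one-sided stable density, defined by $\int_0^\infty e^{-\zeta t}p_r(t)\,dt=e^{-r\zeta^\alpha}$. It is positive on $(0,\infty)$ and satisfies $p_r(t)\le Crt^{-1-\alpha}$ (see \cite[Chapter 2]{Zol86}). For $m\ge0$ put
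\[
G_m(t,x):=\int_0^\infty e^{-mr}p_r(t)g_r(x)\,dr\quad(t>0),\qquad G_m:=0\quad(t\le0).
\]
This kernel is even in $x$ and positive for $t>0$. The semigroup property gives
\begin{equation}\label{eq:res}
G_m=G_{m'}+(m'-m)\,G_{m'}*G_m.
\end{equation}
For $m>0$ we have $\int G_m\,dt=e_m(x):=e^{-\sqrt m|x|}/(2\sqrt m)$, and the Fourier transform of $G_m$ is $(m+(i\tau)^\alpha+\nu^2)^{-1}$. Hence, with $D_t^\alpha V:=\int_0^\infty(V(t-s,x)-V(t,x))k'(s)\,ds$,
\begin{equation}\label{eq:green}
V=G_m*(D_t^\alpha V-V_{xx}+mV)\qquad(V\in C_b^2(\R^2),\ m>0).
\end{equation}
Indeed, this holds for test functions and extends to $C_b^2$ by mollification and cutoff.

We set $u=0$ for $t\le0$ and write $ku_0$ for $k(t)u_0(x)$. A \emph{mild solution} is a solution of the Duhamel formula $u=G_0*(f(u)+ku_0)$ (cf.~\cite{EK04}). By \eqref{eq:res}, this is equivalent to
\begin{equation}\label{eq:mild}
u=G_m*(f(u)+mu+ku_0)
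\end{equation}
for any $m\ge0$.

Fix $\lambda:=2\max_{[0,1]}|f'|$. Let $F(v):=v+f(v)/\lambda$ on $[0,1]$, and extend $F$ affinely to a $C^1$ function on $\R$. Then $\frac12\le F'\le\frac32$. Choose $\delta>0$, $\kappa\in(\frac12,1)$ and $R>0$ such that
\[
F'\le\kappa\text{ on }(-\infty,\delta]\cup[1-\delta,\infty),\qquad \phi(-R)\le\delta/2,\qquad\phi(R)\ge1-\delta/2.
\]
We use the notation
\begin{gather*}
\mu:=\lambda(1-\kappa),\qquad\beta:=\sqrt\mu/3,\qquad\eta:=\beta/8,\\
J:=\lambda G_\lambda,\qquad H:=\lambda G_\mu=\sum_{i\ge1}\kappa^{i-1}J^{*i},\qquad b:=G_\lambda*(ku_0),\\
\Phi_h(t,x):=\phi(x+ct+h),\qquad\Phi:=\Phi_0,\qquad\Phi'(t,x):=\phi'(x+ct).
\end{gather*}
The kernel $J$ is a probability density. By \eqref{eq:mild} and \eqref{eq:green},
\begin{equation}\label{eq:conv}
u=J*F(u)+b,\qquad\Phi_h=J*F(\Phi_h),\qquad\Phi'=J*(F'(\Phi)\Phi').
\end{equation}
Taking Laplace transforms, we find $G_\lambda*(k+\lambda\one_{t>0})=\one_{t>0}$. Hence $0\le b\le\iint_{s\ge t}J$, and $b\to0$ uniformly in $x$ as $t\to\infty$.

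\subsection{Kernel estimates and comparison}

Define
\[
\bar u_0(x):=\int_\R e^{-\eta|x-y|}u_0(y)\,dy,\qquad
\omega(\xi):=\begin{cases}(1+|\xi|)^{-1-\alpha}&(\xi\le0),\\ e^{-\beta\xi}&(\xi\ge0).\end{cases}
\]
The function $\bar u_0$ is bounded and satisfies $\bar u_0(x+y)\le e^{\eta|y|}\bar u_0(x)$.

\begin{lemma}\label{lem:ker}
Let $m\ge\mu$, and let $\mathcal G$ be $G_m$ or $|\partial_xG_m|$.
\begin{enumerate}
\item[(i)] $\iint\mathcal G\,e^{2\beta|y|}<\infty$ and $\mathcal G(s,y)\le Cs^{-1-\alpha}e^{-2\beta|y|}$.
\item[(ii)] $\iint\mathcal G\,\omega(\xi+y+cs)\le C\omega(\xi)$.
\item[(iii)] For $t\ge1$, the function $V:=G_m*(ku_0)$ satisfies
\[
|V(t,x)-k(t)(e_m*u_0)(x)|\le Ct^{-2\alpha}\bar u_0(x),\qquad\int_0^tV(s,x)\,ds\le Ct^{1-\alpha}\bar u_0(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g_r+|g_r'|\le C(1+r^{-1/2})g_{2r}$. Moreover,
\[
\int g_{2r}e^{2\beta|y|}\,dy\le2e^{8\beta^2r},\qquad g_{2r}(y)\le Cr^{-1/2}e^{8\beta^2r-2\beta|y|}.
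\]
Since $8\beta^2<\mu$, (i) follows from $\int p_r=1$ and the bound on $p_r$.

For $\xi\ge-1$, (ii) follows from (i) and the inequality $\omega(\zeta)\le e^{-\beta\zeta}$ on $\R$. Let $\xi<-1$. The region $cs\ge|\xi|/4$ contributes at most $C|\xi|^{-1-\alpha}\|\omega\|_{L^1}$. The region $|y|\ge|\xi|/4$ contributes at most $Ce^{-\beta|\xi|/2}$. In the remaining region, $\omega(\xi+y+cs)\le\omega(\xi/2)$.

For (iii), we split at $s=t/2$ and use $|k(t-s)-k(t)|\le Cst^{-1-\alpha}$ for $s\le t/2$. By (i),
\[
\Bigl|\int_0^tG_m(s,y)k(t-s)\,ds-k(t)e_m(y)\Bigr|\le Ct^{-2\alpha}e^{-2\beta|y|}.
\]
This gives the first estimate. The second follows from $\int G_m\,ds=e_m$.
\end{proof}

Let $\mathcal N:=\sum_{i\ge0}(2J)^{*i}$, where the term $i=0$ is the Dirac mass.

\begin{lemma}\label{lem:comp}
Let $S\ge0$ be measurable on $\R^2$.
\begin{enumerate}
\item[(i)] If $w$ is bounded and $w\le J*(\kappa w+S)$, then $w\le H*S$.
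\item[(ii)] We have $\iint_{s\le L}e^{\beta|y|}\,d\mathcal N<\infty$ for every $L$. Let $w\ge0$ vanish for $t\le0$, and let $e^{-\beta|x|}w$ be bounded for bounded $t$. If $w\le2J*w+S$, then $w\le\mathcal N*S$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we iterate the inequality. In (i) the remainder is at most $\kappa^i\|w\|_{L^\infty}$. For (ii), choose $\zeta$ with $\iint2Je^{\beta|y|-\zeta s}\le\frac12$. Then $\iint_{s\le L}(2J)^{*i}e^{\beta|y|}\le2^{-i}e^{\zeta L}$, which proves both claims.
\end{proof}

The iteration $v\mapsto J*F(v)+b$ started at $0$ increases to a solution $u$ with $0\le u\le\one_{t>0}$. Lemma~\ref{lem:comp}(ii) gives uniqueness in this class and monotone dependence on $u_0$. The convolution of an integrable function with a bounded one is uniformly continuous. Also, for $t\ge\tau>0$, the part of $b$ generated by $k\one_{t\le\eps}$ is $O(\eps^{1-\alpha})$. Hence $u$ is uniformly continuous on $[\tau,\infty)\times\R$.

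\subsection{The profile and the adjoint equation}

\begin{lemma}\label{lem:tail}
We have $\phi(\xi)+\phi'(\xi)\le C\min\{1,e^{\beta\xi}\}$ on $\R$, and $1-\phi(\xi)\le C\xi^{-\alpha}$ for $\xi\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:conv} and Lemma~\ref{lem:comp}(i), we have $\Phi+\Phi'\le CH*\one_{x+ct\ge-R}$ and $1-\Phi\le H*\one_{x+ct\le R}$. Now apply Lemma~\ref{lem:ker}(i).
\end{proof}

\begin{lemma}\label{lem:adj}
The solutions of \eqref{eq:adj} in $L^1\cap C_b^2$ are the multiples of a positive function $\psi$. It satisfies $\psi+|\psi'|\le C\omega$, and also $|\psi''|\le C\omega$ if $f'$ is Lipschitz on $[0,1]$. Moreover,
\begin{equation}\label{eq:M}
M:=\frac2c\int_\R\psi\phi''\,d\xi=\alpha c^{\alpha-1}\int_\R\psi\,D_\xi^\alpha\phi\,d\xi>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $j(\zeta):=\int J(s,\zeta-cs)\,ds$. This is a positive probability density, and it is bounded because $g_r\le Cr^{-1/2}$. Put $d:=F'(\phi)$ and define on $L^1(\R)$
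\[
\mathcal B\psi(\xi):=\int j(\zeta)(d\psi)(\xi+\zeta)\,d\zeta=\iint J\,(d\psi)(\xi+y+cs).
\]
Write $d=\min\{d,\kappa\}+(d-\kappa)_+$. The first part gives an operator of norm at most $\kappa$. The second part has compact support and gives a compact operator. Thus $1-\mathcal B$ is Fredholm of index zero.

Since $j*(d\phi')=\phi'$, we have $\int d\phi'\,(1-\mathcal B)\psi=0$ for all $\psi$. So $1-\mathcal B$ is not onto, and its kernel is nontrivial. If $\psi=\mathcal B\psi\ne0$, then $|\psi|\le\mathcal B|\psi|$, and pairing with $d\phi'>0$ forces equality. As $j>0$, the function $\psi$ has a strict sign. Hence the kernel is spanned by one positive function $\psi$, which is bounded because $j$ is.

We have $d\psi\le\kappa\psi+C\omega$. Lemma~\ref{lem:comp}(i), applied to $\psi(-x-ct)$, and Lemma~\ref{lem:ker}(ii) give $\psi\le C\omega$. The formula
\[
\psi'(\xi)=-\iint\partial_yJ\,(d\psi)(\xi+y+cs)
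\]
shows that $\psi'$ is continuous and $|\psi'|\le C\omega$. If $f'$ is Lipschitz, then $|(d\psi)'|\le C\omega$, and differentiating once more gives $|\psi''|\le C\omega$. By the Fourier transform, $\psi$ solves \eqref{eq:adj} in distributions, so $\psi\in C_b^2$. Conversely, every solution in $L^1\cap C_b^2$ is fixed by $\mathcal B$, by \eqref{eq:green}.

For $v\in C_b^2(\R)$ put $\mathcal Lv:=v''-c^\alpha D_\xi^\alpha v+f'(\phi)v$. By \eqref{eq:green}, $v=j*(dv-\mathcal Lv/\lambda)$. Pairing with $d\psi$ gives $\int\psi\mathcal Lv=0$. For $v:=\phi(\tau\,\cdot)-\phi$ with $\tau\in(1,2)$, Equation~\eqref{eq:atw} yields
\[
\mathcal Lv+\bigl[f(\phi+v)-f(\phi)-f'(\phi)v\bigr]=(\tau^2-1)\phi''(\tau\xi)-c^\alpha(\tau^\alpha-1)(D_\xi^\alpha\phi)(\tau\xi).
\]
We integrate against $\psi$, divide by $\tau-1$, and let $\tau\downarrow1$. The bracket contributes zero by dominated convergence, since $|v|\le C(\tau-1)|\xi|\min\{1,e^{\beta\xi}\}$. This proves the identity in \eqref{eq:M}. Its right-hand side is positive because $\phi'>0$.
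\end{proof}

\section{Formation of the front}\label{sec:form}

\subsection{Invasion}

For $c'\in(0,c)$ let
\[
\Delta_{c'}(\xi):=\iint J\,\bigl[F(\phi(\xi-y-c's))-F(\phi(\xi-y-cs))\bigr].
\]
This function is continuous and positive, and it tends to $0$ uniformly as $c'\uparrow c$. Put $\kappa_1:=(1+\kappa)/2$. Choose $R_1$ so large that the set $\{|y|+cs\ge R_1-R\}$ has $J$-measure at most $\kappa_1-\kappa$. Then, for $|\eps|\le\delta/2$,
\begin{equation}\label{eq:barrier}
\Bigl|\iint J\,F(\phi(\xi-y-c's)+\eps)-\phi(\xi)-\Delta_{c'}(\xi)\Bigr|\le
\begin{cases}2|\eps|&(\xi\in\R),\\ \kappa_1|\eps|&(|\xi|\ge R_1).\end{cases}
\end{equation}

\begin{lemma}\label{lem:spread}
Let $c'\in(0,c)$. For every sufficiently small $\eps>0$ there is $N>0$, independent of $u$, with the following property. If $u\ge1-\eps$ on $[T-N,T]\times[x_0-N,x_0+N]$, then $u(t,x)\ge1-2\eps$ whenever $t\ge T$ and $|x-x_0|\le c'(t-T)$.
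\end{lemma}

\begin{proof}
We use only $0\le u\le1$ and $u\ge J*F(u)$, so we may translate $(T,x_0)$ to the origin. For small $\eps$, \eqref{eq:barrier} gives $\gamma>0$ such that
\[
\iint J\,F(\phi(\xi-y-c's)-\eps)\ge\phi(\xi)-\eps+\gamma\qquad(\xi\in\R).
\]
Choose $N_0$ such that $B:=\{s\le N_0,\ |y|\le N_0\}$ has $J$-measure at least $1-\gamma/2$. Choose $D$ with $\phi(D-(c+2)N_0)\ge1-\min\{\eps,\gamma/4\}$, and set $v(t,x):=\phi(c't-|x|+D)-\eps$. Then
\[
v(t,x)\le\iint_BJ\,F(v(t-s,x-y))\qquad(t\ge0).
\]
For $|x|\ge N_0$ this holds because $|x-y|$ is affine in $y$ on $B$ and $J$ is even in $y$. For $|x|<N_0$ it holds because $v(t-s,x-y)\ge1-\eps-\gamma/4$ on $B$.

Take $N\ge N_0$ with $\phi(D-N)\le\eps$. Then $v\le u$ on $[-N_0,0]\times\R$. Hence $w:=(v-u)_+\one_{t>0}$ satisfies $w\le2J*w$, and $w=0$ by Lemma~\ref{lem:comp}(ii). Finally, $v\ge1-2\eps$ for $|x|\le c't$.
\end{proof}

\begin{lemma}\label{lem:suff}
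The following hold as $t\to\infty$.
\begin{enumerate}
\item[(i)] If $\limsup_{x\to-\infty}u_0<a$, then $u_-(t)\to0$. If $\liminf_{x\to+\infty}u_0>a$, then $u_+(t)\to1$.
\item[(ii)] If $u_+(t)\to1$, then $\inf_{x\ge0}u(t,x)\to1$ and $u\to1$ locally uniformly.
\item[(iii)] If $u\to1$ locally uniformly, then $\inf_{|x|\le c't}u(t,x)\to1$ for every $c'\in(0,c)$.
\item[(iv)] For each $\ell\in(a,1]$ there is $A>0$ such that $u_0\ge\ell$ on $[-A,A]$ implies $u\to1$ locally uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell:=\limsup_{x\to-\infty}u_0<a$. By Fatou's lemma, $u_-\le J*F(u_-)+\ell\,G_\lambda*k$. Since $F(\ell)\le\ell$, the function $\ell\one_{t>0}$ satisfies the opposite inequality. Lemma~\ref{lem:comp}(ii) gives $u_-\le\ell$. By Fatou's lemma again, $\ell':=\limsup_{t\to\infty}u_-(t)$ satisfies $\ell'\le F(\ell')$. As $\ell'<a$, we get $\ell'=0$. The second half of (i) is proved in the same way.

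Statement (iii) is immediate from Lemma~\ref{lem:spread}. So is (ii): by uniform continuity, for each small $\eps$ the hypothesis of that lemma holds with one $T$ and all large $x_0$.

For (iv), the solutions with data $\ell\one_{[-A,A]}$ increase with $A$ to the solution with datum $\ell$. By Dini's theorem the convergence is locally uniform in $t>0$. The limit does not depend on $x$, and it tends to $1$ by (i). So for large $A$ we can apply Lemma~\ref{lem:spread} with $2\eps<1-a$, and obtain $\ell':=\inf_x\liminf_{t\to\infty}u(t,x)>a$. Fatou's lemma gives $\ell'\ge F(\ell')$, whence $\ell'=1$. The convergence is locally uniform by uniform continuity.
\end{proof}

\subsection{A weighted distance to the wave}

From now on we assume \eqref{H}. Fix $t_*\ge1$ such that $u_-(t)\le\delta/4$ for $t\ge t_*$, and put
\[
u_*:=u\one_{t\le t_*},\qquad q:=G_\mu*(ku_0)+H*u_*.
\]
By \eqref{eq:res}, $q=J*(\kappa q+u_*)+b$. Thus $b\le q$ and $J*q\le2q$. Since $u\le\mathcal N*b$, Lemma~\ref{lem:ker}(iii) gives $\int u_*(s,x)\,ds\le C\bar u_0(x)$. By Lemma~\ref{lem:ker}(i) and (iii),
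\begin{equation}\label{eq:q}
q(t,x)\le Ct^{-\alpha}\bar u_0(x),\qquad\int_0^tq(s,x)\,ds\le Ct^{1-\alpha}\bar u_0(x)\qquad(t\ge2t_*).
\end{equation}

For $h\in\R$ define the defect
\[
\rho_h:=\bigl(|F(u)-F(\Phi_h)|-\kappa|u-\Phi_h|-u_*\bigr)_+.
\]
The following properties are immediate from $\frac12\le F'\le\frac32$ and $\kappa>\frac12$.
\begin{enumerate}
\item[(D1)] $\rho_h\le|u-\Phi_h|\le1$ everywhere, and $\rho_h\le\Phi_h$ for $t\le t_*$.
\item[(D2)] $\rho_h=0$ where $u$ and $\Phi_h$ both lie in $[0,\delta]$, or both lie in $[1-\delta,1]$.
\item[(D3)] $|\rho_h-\rho_{h'}|\le3|\Phi_h-\Phi_{h'}|$.
\end{enumerate}
By \eqref{eq:conv} and Lemma~\ref{lem:comp}(i),
\begin{equation}\label{eq:basic}
|u-\Phi_h|\le q+H*\rho_h\qquad\text{on }\R^2.
\end{equation}
Given $T>0$ and $h$, let $z:=-cT-h$ be the position of $\Phi_h$ at time $T$, and set
\[
E(T,h):=\sup_{t\le T,\ x\in\R}e^{-\eta(x-z)}\rho_h(t,x),\qquad\sigma(T,h):=T^{-\alpha}\bar u_0(z).
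\]
With $C_0:=\iint He^{-\eta y}$, inequality \eqref{eq:basic} gives
\begin{equation}\label{eq:E}
|u-\Phi_h|\le q+C_0E(T,h)e^{\eta(x-z)}\qquad(t\le T).
\end{equation}

\begin{proposition}\label{prop:touch}
There are $T_i\to\infty$ and $h_i\in\R$ such that $E(T_i,h_i)\to0$.
\end{proposition}

\begin{proof}
We let $u$ catch up with a slightly slower wave. Fix $i$, and put $\eps:=\min\{\delta/2,1/i\}$ and $\gamma:=(1-\kappa_1)\eps/3$. Choose $c_i\in(c/2,c)$ with $c-c_i\le1/i$ and $\Delta_{c_i}\le\gamma$. Choose $t_0\ge t_*$ such that $u_-(t)\le\eps/2$ for $t\ge t_0$. Then choose $t_1\ge t_0+i$ such that $b+\iint_{s\ge t-t_0}J\le\gamma$ for $t\ge t_1$. Write $\xi:=x+c_it+D$. By uniform continuity, we can take $D$ so large that
\[
u\le\phi(\xi)+\delta/2\quad(t_*\le t\le t_0),\qquad u\le\phi(\xi)+3\eps/4\quad(t_0\le t\le t_1).
\]
Let $T_i$ be the supremum of all $T$ such that $u\le\phi(\xi)+\eps$ on $[t_0,T]\times\R$. It is finite by Lemma~\ref{lem:suff}(iii), applied with a speed in $(c_i,c)$. By uniform continuity, $T_i>t_1$ and $\sup_x(u-\phi(\xi)-\eps)=0$ at $t=T_i$. At this time, for $|\xi|\ge R_1$, \eqref{eq:conv} and \eqref{eq:barrier} give
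\[
u\le\phi(\xi)+\kappa_1\eps+2\gamma=\phi(\xi)+\eps-\gamma.
\]
Hence the supremum is attained at a point with $|\xi|\le R_1$.

Put $z_i:=-c_iT_i-D$, $h_i:=-cT_i-z_i$ and $u_i(t,x):=u(T_i+t,z_i+x)$. In these coordinates $\Phi_{h_i}$ becomes $\Phi$. Along a subsequence, $u_i$ converges locally uniformly to a solution of $u_\infty=J*F(u_\infty)$. We have $u_\infty\le\Phi$ for $t\le0$, with equality at some point of $\{t=0\}$. Since $J>0$ for $s>0$ and $F$ is strictly increasing, $u_\infty=\Phi$ for $t\le0$.

It remains to estimate $e^{-\eta x}\rho_{h_i}$ for $t\le0$ in the new coordinates. If $T_i+t\le t_*$, it is at most $Ce^{-\eta c(T_i-t_*)}$ by (D1) and Lemma~\ref{lem:tail}. If $T_i+t>t_*$ and $x+c_it\le-R$, then $u_i\le\delta$ and $\Phi\le\delta$, so it vanishes. Now let $x+c_it>-R$, and fix $A>0$. If $x\ge A$, it is at most $e^{-\eta A}$. If $x\le A$, then $(t,x)$ lies in a compact set independent of $i$, on which $u_i\to\Phi$. Thus $\limsup E(T_i,h_i)\le e^{-\eta A}$ for every $A$.
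\end{proof}

\section{Convergence to the asymptotic traveling wave}\label{sec:conv}

\subsection{The linearized equation}

Let $\mathcal Av:=J*(F'(\Phi)v)$, so that $\mathcal A\Phi'=\Phi'$.

\begin{lemma}\label{lem:lin}
There is $C_*>0$ with the following property. Let $v=\mathcal Av$ be continuous on $\R^2$, with $|v|\le e^{\eta x}$ for $t\le0$ and with $e^{-\eta|x|}v$ bounded on each half-plane $t\le L$. Then
\[
|v|\le e^{\eta x}+C_*\Phi'\qquad\text{on }\R^2.
\]
Moreover, there are $\theta\in[-C_*,C_*]$ and $L_j\to\infty$ such that $v(L_j+t,x-cL_j)\to\theta\Phi'(t,x)$ locally uniformly on $\{t\le0\}$.
\end{lemma}

\begin{proof}
Write $\xi=x+ct$. Since $\kappa\iint Je^{-\eta y}=\kappa\lambda/(\lambda-\eta^2)<1$, there is $R_2$ such that $\mathcal A(e^{\eta x})\le e^{\eta x}$ for $|\xi|\ge R_2$. For $|\xi|\le R_2$ we have $\mathcal A(e^{\eta x})\le Ce^{-\eta ct}$.

Let $g(t):=(2-e^{-\eta ct})\one_{t>0}$, which is nondecreasing. Then
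\[
g\Phi'-\mathcal A(g\Phi')=\iint J\,(F'(\phi)\phi')(\xi-y-cs)\,\bigl(g(t)-g(t-s)\bigr)\ge0.
\]
For $t>0$ and $s\ge1$ we have $g(t)-g(t-s)\ge\min\{1,e^{\eta c}-1\}e^{-\eta ct}$. So the last integral is at least $C^{-1}e^{-\eta ct}$ for $t>0$ and $|\xi|\le R_2$. Hence, if $C_*$ is large, $\bar v:=e^{\eta x}+\frac12C_*g\Phi'$ satisfies $\bar v\ge\mathcal A\bar v$ for $t>0$. Lemma~\ref{lem:comp}(ii), applied to $(\pm v-\bar v)_+$, gives $|v|\le\bar v$. This proves the first claim.

Let $\theta:=\limsup_{t\to\infty}\max_{|\xi|\le R}v/\Phi'$, and let $L_j\to\infty$ realize this upper limit. Then $|\theta|\le C_*$. By the equation, the functions $v(L_j+t,x-cL_j)$ are locally equicontinuous. A subsequence converges locally uniformly to a bounded solution of $v_\infty=\mathcal Av_\infty$. On the strip $|\xi|\le R$ we have $v_\infty\le\theta\Phi'$, with equality at some point of $\{t=0\}$.

The function $w:=(v_\infty-\theta\Phi')_+$ vanishes on the strip, and $F'(\Phi)\le\kappa$ off the strip. Hence $w\le\kappa J*w$, and $w=0$. Thus $\theta\Phi'-v_\infty$ is a nonnegative fixed point of $\mathcal A$ with a zero on $\{t=0\}$. By the positivity of $J$, it vanishes for $t\le0$.
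\end{proof}

\subsection{Contraction}

The weight in $E$ gives no control far behind the front. The next lemma compensates for this, using the fact that the state $1$ invades.

\begin{lemma}\label{lem:behind}
There are $A\ge R+1$, $\gamma_0>0$ and $t^*>0$ with the following property. If $T\ge t^*$, $x_0\ge z+A$ and $E(T,h)e^{\eta(x_0-z)}\le\gamma_0$, then $u(t,x_0)\ge1-\delta$ for all $t\ge T$.
\end{lemma}

\begin{proof}
Take $\eps\le\delta/2$ and $N$ as in Lemma~\ref{lem:spread}, with $c'=c/2$. On the box in that lemma, \eqref{eq:q} and \eqref{eq:E} give
\[
u\ge\phi(A-N-cN)-C(T-N)^{-\alpha}-C_0\gamma_0e^{\eta N}.
\]
This is at least $1-\eps$ if $A$ and $t^*$ are large and $\gamma_0$ is small.
\end{proof}

\begin{proposition}\label{prop:step}
Let $C_1:=C_0C_*$. There is $\eps_*\in(0,1)$ with the following property. Suppose that
\[
T\ge1/\eps_*,\qquad0<\eps\le\eps_*,\qquad E(T,h)\le\eps,\qquad\sigma(T,h)\le\eps_*\eps.
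\]
Then there are $L\in[1,1/\eps_*]$ and $h'$ such that $|h'-h|\le C_1\eps$ and $E(T+L,h')\le\eps/2$.
\end{proposition}

\begin{proof}
Suppose that for each $i\ge2$ the statement with $\eps_*=1/i$ fails at $(T_i,h_i,\eps_i)$. Then $T_i\to\infty$, $\eps_i\to0$ and $\sigma_i/\eps_i\to0$, where $\sigma_i:=\sigma(T_i,h_i)$. We translate $(T_i,z_i)$ to the origin, and denote the translates of $u,q,b$ by $u_i,q_i,b_i$. Put $w_i:=u_i-\Phi$.

\emph{Step 1: bounds on finite time intervals.} By \eqref{eq:E} and \eqref{eq:q}, for large $i$,
\[
|w_i|\le q_i+C_0\eps_ie^{\eta x}\quad(t\le0),\qquad q_i\le C\min\{T_i^{-\alpha},\sigma_ie^{\eta|x|}\}\quad(t\ge-T_i/2).
\]
Using $b\le q$ and $J*q\le2q$, we obtain for $t>0$
\[
|w_i|\le2J*(|w_i|\one_{t>0})+C(q_i+\eps_ie^{\eta x}).
\]
Lemma~\ref{lem:comp}(ii) then gives, for each $L$,
\begin{equation}\label{eq:finite}
|w_i|\le C_L\bigl(\min\{T_i^{-\alpha},\sigma_ie^{\eta|x|}\}+\eps_ie^{\eta x}\bigr)\qquad(0<t\le L).
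\end{equation}

\emph{Step 2: the limit.} The function $v_i:=w_i/\eps_i$ solves $v_i=J*(d_iv_i)+b_i/\eps_i$, where $d_i:=\int_0^1F'(\Phi+\tau w_i)\,d\tau\to F'(\Phi)$ pointwise. By Step 1 we can write $v_i=v_i'+v_i''$, with $|v_i'|\le q_i/\eps_i$ and with $|v_i''|\le C_Le^{\eta|x|}$ for $t\le L$. Then
\[
|v_i-J*(d_iv_i'')|\le4q_i/\eps_i\to0
\]
locally uniformly, and the functions $J*(d_iv_i'')$ are locally bounded and equicontinuous. Hence a subsequence of $v_i$ converges locally uniformly to a function $v$, and $v/C_0$ satisfies the hypotheses of Lemma~\ref{lem:lin}. We obtain $|\theta|\le C_1$ and $L_j\to\infty$ such that $v(L_j+t,x-cL_j)\to\theta\Phi'$ locally uniformly on $\{t\le0\}$. Moreover, $|v-\theta\Phi'|\le C$ for $t\ge0$ and $|x+ct|\le R+1$.

\emph{Step 3: the new defect.} Put $h_i':=h_i+\theta\eps_i$, and let $\rho_i'$ be the translate of $\rho_{h_i'}$. We claim that, if first $L=L_j$ and then $i$ are chosen large, then
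\begin{equation}\label{eq:goal}
\rho_i'\le\tfrac14\eps_ie^{\eta(x+cL)}\qquad(t\le L).
\end{equation}
Since $e^{\eta|\theta|\eps_i}\le2$, this implies $E(T_i+L,h_i')\le\eps_i/2$, a contradiction. We check \eqref{eq:goal} in four regions.

If $t\le0$, then (D3) and Lemma~\ref{lem:tail} give $\rho_i'\le C\eps_ie^{\eta x}$. If $\eps_ie^{\eta x}\ge\gamma_0$, then $\rho_i'\le1\le\eps_ie^{\eta x}/\gamma_0$. These constants do not depend on $L$, so \eqref{eq:goal} holds in both regions when $L$ is large.

Next let $0<t\le L$, $\eps_ie^{\eta x}<\gamma_0$ and $|x+ct|\ge R+1$. If $x\ge A$, then $u_i\ge1-\delta$ by Lemma~\ref{lem:behind}, and $x+ct\ge R+1$. If $x\le A$, then $|w_i|\le\delta/2$ for large $i$ by \eqref{eq:finite}. In both cases $\rho_i'=0$ for large $i$, by (D2).

The last region is the compact set where $0\le t\le L$ and $|x+ct|\le R+1$. There
\[
\rho_i'/\eps_i\le|u_i-\Phi_{\theta\eps_i}|/\eps_i\to|v-\theta\Phi'|
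\]
uniformly. It suffices to show that $|v-\theta\Phi'|\le\frac18e^{-\eta(R+1)}e^{\eta c(L-t)}$ on this set. As the left-hand side is bounded, this holds when $L-t$ exceeds a constant independent of $L$. For the remaining values of $t$ it holds when $L=L_j$ and $j$ is large, by Step 2.
\end{proof}

We now iterate. Put $\eps_0:=\min\{\eps_*,1/C_1,c/(2C_1)\}$. By Proposition~\ref{prop:touch}, we can choose $T_0\ge\max\{1/\eps_*,4t_*\}$ and $h_0$ such that $E(T_0,h_0)\le\eps_0$, and such that $\sigma(T,h)\le\eps_*\eps_0$ for all $T\ge T_0$ and all $h$. Given $(T_n,h_n,\eps_n)$, let Proposition~\ref{prop:step} define $(T_{n+1},h_{n+1})$, and put
\begin{equation}\label{eq:rec}
z_n:=-cT_n-h_n,\qquad\sigma_n:=\sigma(T_n,h_n),\qquad\eps_{n+1}:=\max\{\eps_n/2,\ \sigma_{n+1}/\eps_*\}.
\end{equation}
By induction, $E(T_n,h_n)\le\eps_n\le\eps_0$ and $\sigma_n\le\eps_*\eps_n$, so the iteration continues indefinitely. Moreover,
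\begin{equation}\label{eq:steps}
1\le T_{n+1}-T_n\le\frac1{\eps_*},\qquad|h_{n+1}-h_n|\le C_1\eps_n,\qquad\frac c2\le\frac{z_n-z_{n+1}}{T_{n+1}-T_n}\le\frac{3c}2.
\end{equation}
Since $\sigma_n\le CT_n^{-\alpha}$, we deduce from \eqref{eq:rec} and \eqref{eq:steps} that
\begin{equation}\label{eq:rate}
\eps_n\le CT_n^{-\alpha},\qquad|h_n|\le CT_n^{1-\alpha}.
\end{equation}

Set $h(t):=h_n$ for $T_{n-1}<t\le T_n$. For such $t$, \eqref{eq:E} and \eqref{eq:q} show that $|u-\Phi_{h_n}|$ is at most $CT_n^{-\alpha}$ where $x+ct+h_n\le1$, and at most $C\eps_n$ where $|x+ct+h_n|\le1$. As $\phi(0)=a$ and $\phi'>0$, the position $X(t)$ is well defined for large $t$, and
\begin{equation}\label{eq:X}
|X(t)-ct-h_n|\le C\eps_n\qquad(T_{n-1}<t\le T_n).
\end{equation}
In particular, $X(t)/t\to c$.

\subsection{The optimal rate}

\begin{proposition}\label{prop:upper}
For large $t$ we have $|u(t,x)-\phi(x+X(t))|\le Ct^{-\alpha}$ for all $x\le ct/8$. If $u_+(t)\to1$, this holds for all $x\in\R$.
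\end{proposition}

\begin{proof}
Let $\rho^*(t,x):=\rho_{h(t)}(t,x)$. We first show that, for large $t$,
\begin{equation}\label{eq:rhostar}
\rho^*(t,x)\le Ct^{-\alpha}\qquad(x\le ct/2),
\end{equation}
and that the restriction on $x$ can be dropped if $u_+\to1$. Let $T_{n-1}<t\le T_n$, and choose a constant $A'\ge A$ such that $x+ct+h_n\ge A'$ implies $x-z_{n-1}\ge A$. Where $x+ct+h_n\le A'$, the definition of $E$ gives $\rho^*\le C\eps_n$. Elsewhere, by (D2), it suffices to show that $u\ge1-\delta$.

For $x\ge-ct/2$ this follows from Lemma~\ref{lem:suff}(ii) and (iii). For $x<-ct/2$, let $j$ be the first index with $x-z_j\ge A$. Then $j\le n-1$, $j$ is large when $t$ is large, and $x-z_j\le C$. Lemma~\ref{lem:behind}, applied at $(T_j,h_j)$, gives $u(t,x)\ge1-\delta$. This proves \eqref{eq:rhostar}.

Now fix a large $t$, and put $h:=h(t)$ and $\xi:=x+ct+h$. By \eqref{eq:basic}, (D1) and (D3),
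\begin{align*}
|u-\Phi_h|(t,x)\le{}&q(t,x)+\iint_{s\ge t/2}H+\iint_{s\le t/2}H\,\rho^*(t-s,x-y)\\
&+3\iint_{s\le t/2}H\,\bigl|\phi(\xi-y-cs+h(t-s)-h)-\phi(\xi-y-cs)\bigr|.
\end{align*}
The first three terms are $O(t^{-\alpha})$ by \eqref{eq:q}, \eqref{eq:rhostar} and Lemma~\ref{lem:ker}(i). Here the region $|y|\ge ct/8$ gives an exponentially small contribution.

For $s\le t/2$ we have $|h(t-s)-h|\le\gamma\max\{1,s\}$, where $\gamma=Ct^{-\alpha}$. So the part $s\le1$ of the last integral is $O(\gamma)$. The part $s\ge1$ is at most
\[
C\int_{c-\gamma}^{c+\gamma}\int_\R e^{-2\beta|y|}\int_1^\infty s^{-\alpha}\phi'(\xi-y-\nu s)\,ds\,dy\,d\nu\le C\gamma,
\]
because $\int\phi'=1$. Finally, \eqref{eq:X} lets us replace $ct+h(t)$ by $X(t)$.
\end{proof}

The rate cannot be improved, because the front leaves behind a smoothed copy of the initial datum. For a related phenomenon in time-fractional diffusion, see~\cite{Kam26}.

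\begin{proposition}\label{prop:wake}
Let $m:=-f'(1)$, and let $Y(t)/t\to c$. For every $x\in\R$,
\[
\lim_{t\to\infty}t^\alpha\bigl(u(t,x)-\phi(x+Y(t))\bigr)=\frac{(e_m*u_0)(x)}{\Gamma(1-\alpha)}>0.
\]
\end{proposition}

\begin{proof}
Note that $m\ge\mu$, and that $u_0$ is not zero almost everywhere, by \eqref{H}. For given $t$, put $h:=Y(t)-ct=o(t)$ and $w:=u-\Phi_h$. By \eqref{eq:mild} and \eqref{eq:green},
\[
w=G_m*(ku_0)+G_m*S,\qquad S:=f(u)-f(\Phi_h)+mw.
\]
By Lemma~\ref{lem:ker}(iii), it remains to show that $\iint G_m\,S(t-s,x-y)=o(t^{-\alpha})$.

The region $|y|\ge\sqrt t$ is negligible. If $|y|\le\sqrt t$ and $s\le t/2$, then $1-u$ and $1-\Phi_h$ are $O(t^{-\alpha})$ at $(t-s,x-y)$, by Proposition~\ref{prop:upper} and Lemma~\ref{lem:tail}. Hence $S=o(t^{-\alpha})$ uniformly in this region. The region $s=\tau t\ge t/2$ contributes at most
\[
Ct^{-\alpha}\int_{1/2}^\infty\int_\R\tau^{-1-\alpha}e^{-2\beta|y|}\,|w((1-\tau)t,x-y)|\,dy\,d\tau.
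\]
In the integrand, $u$ and $\Phi_h$ both tend to $1$ if $\tau<1$, and both tend to $0$ if $\tau>1$. Dominated convergence completes the proof.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:pair}}

The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are clear, and \eqref{FM} implies (a) by Lemma~\ref{lem:suff}(i). Assume (a). Then \eqref{H} holds by Lemma~\ref{lem:suff}(ii). We obtain $X(t)/t\to c$ from \eqref{eq:X}, and the upper bound in (c) from Proposition~\ref{prop:upper}.

For the lower bound, choose $Y(t)$ attaining the infimum in (c) up to an error $1/t$. Evaluating at $x=-X(t)$ gives $Y(t)-X(t)\to0$. Proposition~\ref{prop:wake} at $x=0$ now gives the lower bound. This proves Theorem~\ref{thm:main}.

Under the hypotheses of Theorem~\ref{thm:pair}, both $u(t,x)$ and $u(t,-x)$ satisfy \eqref{H}, by Lemma~\ref{lem:suff}(i). For $x\le0$ we use Proposition~\ref{prop:upper} and the bound $1-\phi(\widetilde X(t)-x)\le Ct^{-\alpha}$ from Lemma~\ref{lem:tail}. The case $x\ge0$ is symmetric. The criterion for invasion is Lemma~\ref{lem:suff}(iv). \qed

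\begin{remark}\label{rem:exp}
If $u_0(x)\le Ce^{\gamma x}$ for some $\gamma>0$, then $\sigma_n$ and $\eps_n$ decay exponentially. By \eqref{eq:steps}, \eqref{eq:X}, \eqref{eq:E} and \eqref{eq:q}, so do $X(t)-ct-h_\infty$ and $\sup_{x\le-ct}|u(t,x)-\phi(x+ct+h_\infty)|$, where $h_\infty=\lim h_n$. For such data the algebraic error lies entirely behind the front.
\end{remark}

\section{Position of the front}\label{sec:pos}

We test the equation against $\psi$ on strips bounded in $x$. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Define
\begin{gather*}
P(\xi,x):=2\psi'(\xi)\chi'(x)+\psi(\xi)\chi''(x),\\
Q(z,h):=\int_{\R^2}(u-\Phi_h)(t,x)\,P(x+ct+h,x-z)\,dt\,dx,\qquad Q_n:=Q(z_n,h_n),\\
I_n:=\frac1c\int_\R k(-x/c)\,u_0(x)\,\chi(x-z_n)\,dx.
\end{gather*}
Since $-z_n/c=T_n+h_n/c$, we have, for large $n$,
\begin{equation}\label{eq:In}
|I_n-I(t)|\le C(1+|h_n|)T_n^{-\alpha}\qquad(T_{n-1}<t\le T_n).
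\end{equation}

\subsection{The phase increment}

\begin{proposition}\label{prop:incr}
As $n\to\infty$, we have $Q_n=O(\eps_n)$ and
\[
h_{n+1}-h_n=K(I_{n+1}-I_n)+\frac{Q_{n+1}-Q_n}M+r_n,\qquad r_n=o(\eps_n).
\]
If $f'$ is Lipschitz on $[0,1]$, then $r_n=O(T_n^{-2\alpha})$.
\end{proposition}

\begin{proof}
Write $w:=u-\Phi_{h_n}$, $\xi:=x+ct+h_n$ and $\zeta(x):=\chi(x-z_{n+1})-\chi(x-z_n)$. In all integrals below, $x$ ranges over $[z_{n+1},z_n+1]$. Thus $|x-z_n|\le C$ and $\xi=c(t-T_n)+O(1)$.

\emph{Step 1: bounds on $w$.} We claim that, for these $x$,
\begin{gather}
|w|\le C\eps_ne^{3\eta\xi_+}\qquad(t\notin(0,T_n/2]),\label{eq:w1}\\
\int_0^{T_n/2}|w|\,\omega(\xi)\,dt\le C\eps_nT_n^{-\alpha}.\label{eq:w2}
\end{gather}
For $t\le T_n$, \eqref{eq:w1} follows from \eqref{eq:E}, \eqref{eq:q} and $\sigma_n\le\eps_n$. The same facts give $\int_0^{T_n/2}|w|\,dt\le C\eps_nT_n$. As $\omega(\xi)\le CT_n^{-1-\alpha}$ on this interval, \eqref{eq:w2} follows.

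Now let $T_{j-1}<t\le T_j$ with $j>n$. For $i\ge n$ we have $\sigma_i\le\sigma_ne^{\eta(z_n-z_i)}$, and hence $\eps_i\le\eps_ne^{\eta(z_n-z_i)}$ by \eqref{eq:rec}. Using \eqref{eq:E} at $(T_j,h_j)$, we obtain
\[
|w|\le q+C\eps_je^{\eta(z_n-z_j)}+C|h_j-h_n|\le C\eps_ne^{2\eta(z_n-z_j)}.
\]
Since $z_n-z_j\le\frac32\xi+C$, this proves \eqref{eq:w1}.

Because $6\eta<\beta$, the function $\omega(\xi)e^{6\eta\xi_+}$ is integrable. In particular $Q_n=O(\eps_n)$.

\emph{Step 2: moving the cutoff.} Let $\Theta(t,x):=\psi(\xi)\zeta(x)$. By \eqref{eq:adj}, the formal adjoint of $D_t^\alpha-\partial_x^2+\lambda$ maps $\Theta$ to
\[
\Lambda:=(\lambda+f'(\Phi_{h_n}))\Theta-2\psi'(\xi)\zeta'-\psi(\xi)\zeta''\in L^1(\R^2).
\]
The reflection of \eqref{eq:green} reads $\Theta(t,x)=\iint G_\lambda\,\Lambda(t+s,x+y)$. We multiply the identity
\[
w=G_\lambda*\bigl(\lambda w+f(u)-f(\Phi_{h_n})+ku_0\bigr)
\]
by $\Lambda$ and use Fubini's theorem. With $S:=f(u)-f(\Phi_{h_n})-f'(\Phi_{h_n})w$, this gives
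\begin{equation}\label{eq:flux}
Q_n-Q(z_{n+1},h_n)=\int_{\R^2}\Theta S+\int_{\R^2}\Theta\,ku_0.
\end{equation}
We have $|S|\le C|w|$, and $S=o(|w|)$ uniformly as $w\to0$. By \eqref{eq:w1}, \eqref{eq:w2} and dominated convergence in the variables $(\xi,x-z_n)$, the first integral is $o(\eps_n)$. If $f'$ is Lipschitz, then $|S|\le Cw^2$, and this integral is $O(\eps_n^2+\eps_nT_n^{-\alpha})$.

For the second integral we show that
\begin{equation}\label{eq:source}
\int_\R\psi(\xi)k(t)\,dt=\frac{k(-x/c)}c\int_\R\psi\,d\xi+O(T_n^{-2\alpha}).
\end{equation}
The times $t\le T_n/2$ contribute $O(T_n^{-2\alpha})$ to both $\int\psi(\xi)k(t)\,dt$ and $k(T_n)\int\psi(\xi)\,dt$. For $t\ge T_n/2$ we use
\[
|k(t)-k(T_n)|\le CT_n^{-\alpha}\min\{1,(1+|\xi|)/T_n\}
\]
and $\int\omega\min\{1,(1+|\xi|)/T_n\}\,d\xi\le CT_n^{-\alpha}$. Finally, $k(-x/c)=k(T_n)+O(T_n^{-2\alpha})$ by \eqref{eq:rate}. This proves \eqref{eq:source}. Since $\int\zeta u_0\,dx\le C\bar u_0(z_n)$, we conclude that
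\[
\int_{\R^2}\Theta\,ku_0=(I_{n+1}-I_n)\int_\R\psi\,d\xi+O(\eps_nT_n^{-\alpha}).
\]

\emph{Step 3: changing the phase.} Put $\tau:=h_{n+1}-h_n=O(\eps_n)$. Since $\int\chi'=1$ and $\int\chi''=0$,
\begin{align*}
Q_{n+1}-Q(z_{n+1},h_n)={}&\frac2c\int_\R\bigl(\phi(\xi-\tau)-\phi(\xi)\bigr)\psi'(\xi)\,d\xi\\
&+\int_{\R^2}w\,\bigl[P(\xi+\tau,x-z_{n+1})-P(\xi,x-z_{n+1})\bigr]\,dt\,dx.
\end{align*}
The first term equals $M\tau+O(\tau^2)$ after an integration by parts. The bracket in the second term is at most $C\omega(\xi)$ and tends to zero pointwise. So that term is $o(\eps_n)$ by Step 1. If $f'$ is Lipschitz, the bracket is at most $C|\tau|\omega(\xi)$ by Lemma~\ref{lem:adj}, and the term is $O(\eps_n^2)$.

Subtracting \eqref{eq:flux} and noting that $K=M^{-1}\int\psi$ by \eqref{eq:M}, we obtain the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pos}}

We first claim that, for large $n\le n'$,
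\begin{equation}\label{eq:sum}
\sum_{j=n}^{n'}\eps_j\le C(I_{n'}-I_n)+CT_n^{-\alpha}.
\end{equation}
By \eqref{eq:rec}, the sum is at most $2\eps_n+C\sum_{j=n}^{n'}\sigma_j$, and
\[
\sum_{j=n}^{n'}\sigma_j=\int_\R u_0(x)\sum_{j=n}^{n'}T_j^{-\alpha}e^{-\eta|x-z_j|}\,dx.
\]
The points $z_j$ are uniformly separated, and $|z_j|$ is comparable to $T_j$. Hence the inner sum is at most $C|x|^{-\alpha}$ for $z_{n'}+1\le x\le z_n$. On this interval $\chi(x-z_{n'})-\chi(x-z_n)=1$, so it contributes at most $C(I_{n'}-I_n)$. The rest of the line contributes at most $CT_n^{-\alpha}$. This proves \eqref{eq:sum}.

Summing Proposition~\ref{prop:incr} and using \eqref{eq:sum}, we find
\[
h_{n'}-h_n=(K+o(1))(I_{n'}-I_n)+O(T_n^{-\alpha}),
\]
where $o(1)\to0$ as $n\to\infty$, uniformly in $n'\ge n$. Also, $I_n\uparrow I(\infty)$.

If $I(\infty)<\infty$, then $h_n$ converges. Letting $n'\to\infty$ and using \eqref{eq:In} and \eqref{eq:X}, we obtain (i).

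If $I(\infty)=\infty$, then $h_n\sim KI_n\to\infty$. By \eqref{eq:In}, $I(t)=I_n+o(h_n)$ for $T_{n-1}<t\le T_n$. This gives (ii).

If $f'$ is Lipschitz, the increments of $h_n-KI_n-Q_n/M$ are $O(n^{-2\alpha})$. Moreover, $Q_n=O(T_n^{-\alpha})$, and the right-hand side of \eqref{eq:In} is $O(T_n^{1-2\alpha})$. Summation gives (iii). \qed

\medskip
By Theorem~\ref{thm:main}, $u-\Phi_h\to0$ uniformly in $x$ if and only if $X(t)-ct\to h$. So Corollary~\ref{cor:single} follows from (i) and (ii).

\section{Concluding remarks}\label{sec:dis}

We have shown that the wave of~\cite{KI26} attracts every front-like solution of \eqref{eq:problem}, at the exact rate $t^{-\alpha}$. In particular, its speed $c$ is the propagation speed for the Cauchy problem. The initial datum survives in two places: behind the front, through $e_m*u_0$, and in the position of the front, through $KI(t)$.

Some questions are not settled here. When $I(\infty)=\infty$, we determine $X(t)$ up to $o(1)$ only if $\alpha>1/2$ and $f'$ is Lipschitz. For $\alpha\le1/2$ we expect further unbounded terms that are nonlinear in $u_0$. Our argument needs $c\neq0$, so it does not cover balanced nonlinearities. It also needs the stability of both equilibria, so it does not cover the Fisher--KPP problem of~\cite{Ishii25}. Finally, we have not studied the threshold between invasion and extinction for localized data.

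\end{document}
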